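\documentclass[aps,pra,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ip}[2]{\langle #1|#2\rangle}
\newcommand{\va}{\boldsymbol{\alpha}}
\begin{document}

\title{Complete entanglement from nonorthogonal states in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $d$, a superposition of $d$ products of coherent states is shown
to carry exactly $\log d$ ebits with all overlaps arbitrarily close to one.
The construction uses $d-1$ modes per party, and with one mode the effect
exists only for $d=2$. The families of states in which every finite subset
gives complete entanglement are classified.
\end{abstract}

\maketitle

\section{INTRODUCTION}

The entanglement of a bipartite pure state is measured by
\begin{equation}
E(\ket{\Psi})=-{\rm Tr}\,\rho_A\log\rho_A,\qquad
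\rho_A={\rm Tr}_B\ket{\Psi}\bra{\Psi},
\end{equation}
with the logarithm in base two. This is the rate at which singlets can be
distilled from the state, and also the rate at which they are consumed in
preparing it \cite{BBPS}. A superposition of $d$ product states has
$E\le\log d$. We call it \emph{complete} when equality holds.

Hirota and Sasaki \cite{HS} found that two of their quasi Bell states are
complete for $d=2$, however large the overlap of the two basic states is
(see also \cite{HEN,Wang}). Fu, Wang, and Solomon \cite{FWS} then classified
all complete states with two terms. Tensor powers of these give $d=2^k$.
Coherent states with more terms were studied by van Enk \cite{Enk},
Najarbashi and Mirzaei \cite{NM}, and Horoshko \emph{et al.} \cite{Horoshko},
who obtain the value $\log d$ in the limit where the basic states become
orthogonal.

Here we remove the restriction to two terms without taking that limit.
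Section II determines all families of states in which every finite subset
gives a complete state. There is essentially one such family, and subsets of
at most four states detect it. Section III gives complete states of ordinary
coherent light for every $d$ and arbitrarily weak amplitudes. It also proves
that, for $d\ge3$, this cannot be done with one mode per party.

The matrix identity behind our construction is known in the theory of model
spaces \cite{GR,Roch1}, and Theorem~\ref{t:disk} is its translation to
entanglement. The closest result to the classification is due to Rochberg
\cite{Roch2}, who assumes the complete Pick property; we compare the two in
Sec.~II\,C. To our knowledge, Theorems \ref{t:class}--\ref{t:one} are new.

\section{QUASI BELL STATES WITH $d$ TERMS}

\subsection{General definition}

Let $\ket{\psi_i}$ and $\ket{\phi_i}$, $i=1,\dots,d$, be unit vectors of
systems $A$ and $B$. We call them letters. Their Gram matrices are
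$G_{ij}=\ip{\psi_i}{\psi_j}$ and $H_{ij}=\ip{\phi_i}{\phi_j}$, and the
overlap of two letters is the modulus of their inner product. Consider a
normalized state
\begin{equation}
\ket{\Psi}=\frac1{\sqrt d}\sum_{i=1}^d c_i\ket{\psi_i}_A\ket{\phi_i}_B .
\label{state}
\end{equation}
Its reduced density operator is
\begin{equation}
\rho_A=\frac1d\sum_{i,j}c_i\bar c_jH_{ji}\ket{\psi_i}\bra{\psi_j}.
\end{equation}
Completeness means that the $\ket{\psi_i}$ are linearly independent and that
$d\rho_A$ is the projector on their span. This projector is
$\sum_{ij}(G^{-1})_{ij}\ket{\psi_i}\bra{\psi_j}$. Hence the state is complete
if and only if $G$ is invertible and
\begin{equation}
c_i\bar c_jH_{ji}=(G^{-1})_{ij}\quad\mbox{for all }i,j.
\label{crit}
\end{equation}
Equivalently, all $c_i$ are nonzero and
\begin{equation}
\sum_i c_iG_{ki}H_{ji}=\delta_{kj}/\bar c_j\quad\mbox{for all }j,k.
\label{crit2}
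\end{equation}
Eliminating the coefficients from Eq.~(\ref{crit}) gives the necessary
condition
\begin{equation}
|H_{ij}|^2=\frac{|(G^{-1})_{ij}|^2}{(G^{-1})_{ii}(G^{-1})_{jj}} .
\label{mod}
\end{equation}
For $d=2$ this is $|H_{12}|=|G_{12}|$, in agreement with \cite{FWS}.

If the letters of $B$ are unrestricted, Eq.~(\ref{crit}) can always be solved
by taking the conjugate dual basis of the letters of $A$. The problem is to
solve it with prescribed letters, for example with the same letters on both
sides or with coherent states on both sides.

The most obvious extension of \cite{HS} fails. Take $d$ letters with a common
inner product $\kappa\in(0,1)$, namely
$\ket{\psi_i}=\ket{\phi_i}=\sqrt\kappa\ket0+\sqrt{1-\kappa}\ket i$, and put
$\ket c=\sum_ic_i\ket i$. Then
\begin{equation}
\sqrt d\,\ket\Psi=\Big[\kappa\sum_ic_i\ket0\ket0
+\sqrt{\kappa(1-\kappa)}\,(\ket0\ket c+\ket c\ket0)\Big]
+(1-\kappa)\sum_ic_i\ket i\ket i .
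\end{equation}
The bracket has Schmidt rank at most two. The last term is orthogonal to it
and has relative weight at most $(1-\kappa)/(1+\kappa)$. For fixed $d$ and
$\kappa\to1$, therefore, no choice of coefficients gives more than one ebit
in the limit.

\subsection{Construction of complete states}

For $|z|<1$ consider the phase coherent states (see, e.g., \cite{VBM})
\begin{equation}
\ket z=\sqrt{1-|z|^2}\sum_{n\ge0}z^n\ket n,\qquad
\ip zw=\frac{\sqrt{(1-|z|^2)(1-|w|^2)}}{1-\bar zw}.
\label{disk}
\end{equation}
Take any distinct points $z_1,\dots,z_d$ of the unit disk, and define
\begin{equation}
\ket\Psi=\frac1{\sqrt d}\sum_{i=1}^dc_i\ket{z_i}_A\ket{z_i}_B,\qquad
c_i=\prod_{j\ne i}\frac{1-\bar z_jz_i}{z_i-z_j}.
\label{diskstate}
\end{equation}
Let $s_i=\sqrt{1-|z_i|^2}$ and $\Theta(z)=\prod_j(z-z_j)/(1-\bar z_jz)$, so
that $1/c_i=s_i^2\Theta'(z_i)$. By the residue theorem, the left side of
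Eq.~(\ref{crit2}) is $s_ks_jI_{kj}$, where
\begin{equation}
I_{kj}=\frac1{2\pi{\rm i}}\oint_{|z|=1}
\frac{dz}{\Theta(z)(1-\bar z_kz)(1-\bar z_jz)} .
\end{equation}
On the circle we have $\bar z=1/z$ and $\bar\Theta=1/\Theta$. Complex
conjugation thus gives
\begin{equation}
\bar I_{kj}=\frac1{2\pi{\rm i}}\oint_{|z|=1}
\frac{\Theta(z)\,dz}{(z-z_k)(z-z_j)}=\delta_{kj}\Theta'(z_j).
\end{equation}
This is Eq.~(\ref{crit2}), and we obtain the following.

\begin{theorem}\label{t:disk}
For every $d$ and all distinct $z_1,\dots,z_d$ in the unit disk, the state
(\ref{diskstate}) is normalized and has $E=\log d$.
\end{theorem}

For $z_1=-z_2>0$ the coefficients are $\pm1/\sqrt{1-\kappa^2}$ with
$\kappa=\ip{z_1}{z_2}$. This is the state $\ket{\Psi_4}$ of \cite{HS}.

\subsection{General case}

Now let $\{\ket{\psi_i},\ket{\phi_i}\}_{i\in X}$ be an arbitrary family of
pairs of letters, finite or infinite. Call a finite subset of $X$ complete if
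some superposition (\ref{state}) over it is complete. Call the family
\emph{hereditary} if all its nonempty finite subsets are complete. The phases
of individual letters do not matter, since the coefficients absorb them.

Assume only that all subsets with at most four elements are complete. We
show that this forces the overlaps (\ref{disk}).

\emph{Pairs and triples.} Completeness of pairs gives
$|H_{ij}|=|G_{ij}|<1$ for $i\ne j$. For a triple put $p=|G_{12}|^2$,
$q=|G_{13}|^2$, $r=|G_{23}|^2$, and $\Delta=G_{12}G_{23}G_{31}$. By the
cofactor formula, Eq.~(\ref{mod}) becomes
$|G_{12}-G_{13}G_{32}|^2=p(1-q)(1-r)$, or
\begin{equation}
2\,{\rm Re}\,\Delta=pq+qr+rp-pqr .
\label{triple}
\end{equation}
If $p=0$ then $qr=0$. Nonorthogonality is therefore an equivalence relation,
and it is the same on both sides. From now on we work inside one class and
put $M_{ij}=1/G_{ij}$. The matrix $M$ is Hermitian with unit diagonal. Since
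$|\Delta|^2=pqr$, Eq.~(\ref{triple}) says that on every triple
\begin{equation}
\det M=1-\frac1p-\frac1q-\frac1r+\frac{2\,{\rm Re}\,\Delta}{pqr}=0 .
\label{det3}
\end{equation}

\emph{Recovery of the points.} Let $Y$ be a subset of the class containing
two indices $1,2$. Suppose that $M$ has rank at most two on every subset of
$Y$ with at most four elements. Choose the phases so that $G_{1i}>0$. As in
the theory of Pick kernels \cite{AM}, introduce the Hermitian matrix
\begin{equation}
F_{ij}=1-\frac{G_{i1}G_{1j}}{G_{ij}} .
\end{equation}
The minor of $M$ with rows $1,2,i$ and columns $1,2,j$ vanishes, and it equals
\[
M_{21}M_{12}M_{i1}M_{1j}\,(F_{22}F_{ij}-F_{i2}F_{2j}).
\]
Since $F_{22}>0$, we may set $z_j=F_{2j}/\sqrt{F_{22}}$, and then
$F_{ij}=\bar z_iz_j$. In particular $|z_i|^2=1-G_{1i}^2<1$. Solving for
$G_{ij}$ gives
\begin{equation}
G_{ij}=\ip{z_i}{z_j}\quad(i,j\in Y),\qquad z_1=0 .
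\label{recover}
\end{equation}
The points are distinct because $|G_{ij}|<1$.

\emph{Equality of the two sides.} By Eq.~(\ref{det3}), the preceding step
applies to each triple separately. Theorem~\ref{t:disk} then supplies nonzero
$c'_i$ such that $(G^{-1})_{ij}=c'_i\bar c'_jG_{ji}$ on that triple.
Comparison with Eq.~(\ref{crit}) gives $H_{ji}=u_i\bar u_jG_{ji}$ with
$u_i=c'_i/c_i$, and the diagonal shows that $|u_i|=1$. Consequently
\[
H_{1i}H_{ij}H_{j1}=G_{1i}G_{ij}G_{j1}
\]
for all $i,j$ in the class. Choosing the phases so that $H_{1i}=G_{1i}>0$, we
get $H=G$ on the whole class.

\emph{Quadruples.} Restrict all matrices to four indices, and put
$\pi_i=\prod_{l=1}^4G_{li}$. If $\{j,k,a,b\}=\{1,2,3,4\}$, then
$G_{ki}G_{ji}=\pi_iM_{ai}M_{bi}$. The off-diagonal part of Eq.~(\ref{crit2})
therefore says that
\begin{equation}
\Lambda=MWM^{T},\qquad W={\rm diag}(c_i\pi_i),
\end{equation}
is diagonal. Suppose that $M$ is invertible. Then so is $\Lambda$, and
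$M^{-1}=WM^T\Lambda^{-1}$ has the nonzero diagonal entries
$W_{ii}/\Lambda_{ii}$. But these entries are principal $3\times3$ minors
divided by $\det M$, and they vanish by Eq.~(\ref{det3}). Hence $\det M=0$.

All principal minors of orders three and four now vanish, so zero is at least
a double root of the characteristic polynomial. As $M$ is Hermitian, its rank
on the quadruple is at most two. Thus Eq.~(\ref{recover}) holds on the whole
class.

Conversely, suppose that a family consists of mutually orthogonal classes,
each with $G_{ij}=H_{ij}=\ip{z_i}{z_j}$. On any finite subset
Eq.~(\ref{crit}) splits into blocks, and Theorem~\ref{t:disk} solves each
block. We have proved the following classification.

\begin{theorem}\label{t:class}
For any family $\{\ket{\psi_i},\ket{\phi_i}\}_{i\in X}$, the following are
equivalent.
\begin{enumerate}
\item[(a)] Every finite subset is complete.
\item[(b)] Every subset with at most four elements is complete.
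\item[(c)] The set $X$ splits into classes that are mutually orthogonal on
both sides. In each class, after a choice of phases,
$G_{ij}=H_{ij}=\ip{z_i}{z_j}$ for distinct points $z_i$ of the unit disk.
\end{enumerate}
\end{theorem}

The number four cannot be lowered. For $N\ge4$ take $0<\kappa<1/(N-1)$ and
\begin{equation}
G_{ij}=H_{ij}=\kappa e^{{\rm i}\vartheta}\quad(1\le i<j\le N),\qquad
\cos\vartheta=\frac{3\kappa-\kappa^3}2 .
\end{equation}
The Hermitian matrix with these entries and unit diagonal is diagonally
dominant, so it is a Gram matrix. Every triple satisfies Eq.~(\ref{det3}),
and is complete by Eq.~(\ref{recover}) and Theorem~\ref{t:disk}. If the
quadruple $1,2,3,4$ were complete, $F_{ij}=\bar z_iz_j$ would give
$F_{23}F_{34}=F_{33}F_{24}$. This reads $w^2=(1-\kappa^2)w$ with
$w=1-\kappa e^{-{\rm i}\vartheta}$, which is impossible because $w$ is not
real.

For $H=G$, Eq.~(\ref{crit}) says that $G$ can be rescaled to a complex
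orthogonal matrix. Rochberg \cite{Roch2} proved that this property
characterizes the Gram matrices (\ref{disk}) among those with the complete
Pick property, and that triples suffice within that class.
Theorem~\ref{t:class} assumes neither that property nor any relation between
the two sides. Its hypothesis on subsets is needed: the tensor square of a
complete two-term state with overlap $0<\kappa<1$ is complete, but its
triples violate Eq.~(\ref{triple}).

\section{QUASI BELL STATES OF COHERENT STATES}

\subsection{Several modes}

Coherent states of $m$ modes, with amplitudes $\va_i\in\mathbb C^m$, satisfy
\begin{equation}
\ip{\va_i}{\va_j}=\exp\big(\va_i^\dagger\va_j-\tfrac12|\va_i|^2
-\tfrac12|\va_j|^2\big).
\end{equation}
Whether a Gram matrix has this form is decided by its entrywise logarithm
\cite{ML}. For the states (\ref{disk}) the relevant matrix is
\begin{equation}
K_{ij}=-\ln(1-\bar z_iz_j)=\sum_{n\ge1}\frac{(\bar z_iz_j)^n}{n}.
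\label{K}
\end{equation}
This expansion, familiar from the boson--fermion correspondence, shows that
$K$ is positive semidefinite. Choose vectors with
$\va_i^\dagger\va_j=K_{ij}$. Then $\ip{\va_i}{\va_j}=\ip{z_i}{z_j}$. A common
displacement, which changes only phases, moves $\va_1$ to the origin. After
it the amplitudes span at most $d-1$ dimensions. Hence every state
(\ref{diskstate}) can be built from coherent states of $d-1$ modes per party.

Conversely, suppose that one side of a hereditary family consists of $d$
coherent states of $m$ modes. Displace them so that $\va_1=0$.
Equation~(\ref{recover}) gives
\[
\exp(\va_i^\dagger\va_j)=\frac{G_{ij}}{G_{i1}G_{1j}}=\frac1{1-\bar z_iz_j},
\]
so $\va_i^\dagger\va_j-K_{ij}\in2\pi{\rm i}\mathbb Z$. On the indices
$2,\dots,d$ the matrix $K$ is positive definite, by Eq.~(\ref{K}) and the
Vandermonde determinant. Taking real parts shows that $\va_2,\dots,\va_d$ are
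independent over the reals, so $2m\ge d-1$. If all overlaps are at least
$1/10$, then $|\va_i|^2\le2\ln10<3\pi/2$. Since $|{\rm Im}\,K_{ij}|<\pi/2$,
this forces $\va_i^\dagger\va_j=K_{ij}$, and hence $m\ge d-1$.

The states become explicit when the points form a regular polygon. Let
$0<x<1$ and $\omega=e^{2\pi{\rm i}/d}$. With $j$ taken modulo $d$, define
\begin{equation}
\ket{\va_j}=\bigotimes_{l=1}^{d-1}\big|\sqrt{\mu_l}\,\omega^{jl}\big\rangle,
\qquad \mu_l=\sum_{t\ge0}\frac{x^{l+td}}{l+td}.
\label{letters}
\end{equation}
Terms with $n$ divisible by $d$ drop out of the following sum, so
\begin{equation}
\ip{\va_j}{\va_k}=\exp\sum_{n\ge1}\frac{x^n}n\big(\omega^{n(k-j)}-1\big)
=\frac{1-x}{1-x\omega^{k-j}} .
\label{cyc}
\end{equation}
These are the inner products (\ref{disk}) for $z_j=\sqrt x\,\omega^j$. We
define $d^2$ quasi Bell states by
\begin{equation}
\ket{\Psi_{n,s}}=h_n\sum_{j=0}^{d-1}\omega^{-nj}
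\ket{\va_j}_A\ket{\va_{j+s}}_B,\qquad n,s=0,\dots,d-1,
\label{qb}
\end{equation}
where $h_n>0$ is a normalization constant. For $d=2$ they are the four
coherent quasi Bell states of \cite{HS}, with $x=\tanh|\alpha|^2$.

Their Schmidt form follows by a Fourier transform, as in \cite{Horoshko}. Let
$L=\sum_l l\,a_l^\dagger a_l$, so that $\ket{\va_j}=\omega^{jL}\ket{\va_0}$.
Write $\ket{\va_0}=\sum_{k=0}^{d-1}\sqrt{\lambda_k}\ket{e_k}$, where
$\ket{e_k}$ is a unit vector with $L\equiv k\pmod d$. Equation~(\ref{cyc})
gives
\begin{equation}
\lambda_k=\frac{(1-x)x^k}{1-x^d},\qquad
\ket{\Psi_{n,s}}=d\,h_n\sum_{k+l\equiv n}\sqrt{\lambda_k\lambda_l}\,
\omega^{sl}\ket{e_k}_A\ket{e_l}_B .
\end{equation}
Here $k+l$ equals $n$ in $n+1$ terms and $n+d$ in the remaining terms. The
eigenvalues of $\rho_A$ are therefore proportional to $1$, with multiplicity
$n+1$, and to $x^d$, with multiplicity $d-1-n$. For $n=d-1$ the second group
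is absent, and
\begin{equation}
\ket{\Psi_{d-1,s}}=\frac1{\sqrt d}\sum_{l=0}^{d-1}\omega^{sl}
\ket{e_{d-1-l}}_A\ket{e_l}_B .
\end{equation}
We collect these results.

\begin{theorem}\label{t:coh}
For every $d\ge2$ and $0<x<1$, the $d$ states $\ket{\Psi_{d-1,s}}$ are
orthonormal, and each has exactly $\log d$ ebits. Their letters are coherent
states of $d-1$ modes with all overlaps at least $(1-x)/(1+x)$, and for each
$s$ they form a hereditary family. Any hereditary family of $d$ coherent
states needs at least $(d-1)/2$ modes, and at least $d-1$ modes if all
overlaps are at least $1/10$.
\end{theorem}

The photon number is also explicit. Poisson statistics give
$\lambda_k\bra{e_k}a_l^\dagger a_l\ket{e_k}=\mu_l\lambda_{k-l}$, with the
index taken modulo $d$. For the complete states it follows that
\begin{equation}
\langle n_A\rangle=\frac1d\sum_{l=1}^{d-1}\mu_l
\big[(d-l)x^{-l}+l\,x^{d-l}\big]
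\;\longrightarrow\;\sum_{l=2}^d\frac1l<\ln d\qquad(x\to0).
\end{equation}
Thus, as all the letters approach the vacuum, each party holds $\log d$ ebits
with fewer than $\ln d$ photons on average.

\subsection{One mode}

We now show that a single mode does not suffice, even if the family is not
hereditary and the two sides use different amplitudes. Suppose that the state
(\ref{state}) is complete, with $d\ge3$ and single-mode coherent states
$\ket{\psi_i}=\ket{\alpha_i}$, $\ket{\phi_i}=\ket{\beta_i}$. The idea is that
three close letters on one side force the corresponding letters on the other
side to be closer still.

Fix $i\ne j$, and let $Q$ project on the orthogonal complement of all
$\ket{\alpha_k}$ with $k\ne i,j$. By the Schur complement formula, the
$\{i,j\}$ block of $G^{-1}$ is the inverse of the Gram matrix of
$Q\ket{\alpha_i}$ and $Q\ket{\alpha_j}$. Equation~(\ref{mod}) thus gives
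\begin{equation}
|\ip{\beta_i}{\beta_j}|=
\frac{|\bra{\alpha_i}Q\ket{\alpha_j}|}
{\|Q\ket{\alpha_i}\|\,\|Q\ket{\alpha_j}\|}.
\label{angle}
\end{equation}
In other words, $\arccos|\ip{\beta_i}{\beta_j}|$ is the Fubini--Study
distance between these two rays.

We bound this distance by following the ray of $Q\ket\gamma$ as the coherent
amplitude $\gamma$ moves from $\alpha_i$ to $\alpha_j$. Distinct coherent
states are linearly independent, so the ray is defined whenever
$\gamma\ne\alpha_k$ for all $k\ne i,j$. Let $v(\gamma)$ be its speed per unit
length in $\gamma$. We claim that for every $l\ne i,j$,
\begin{equation}
v(\gamma)^2\le\frac1{1+e^{-|\gamma-\alpha_l|^2}} .
\label{speed}
\end{equation}

After a common displacement we may assume $\gamma=0$. With the number states
$\ket0$ and $\ket1$, put $u=Q\ket0$, and let $u'$ be the component of
$Q\ket1$ orthogonal to $u$. Then $v=\|u'\|/\|u\|$, and we may assume
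$u'\ne0$. The unit vector $f=u'/\|u'\|$ is orthogonal to the vacuum, so
$f=a^\dagger g$ for a vector $g=\sum_ng_n\ket n$. For $k\ne i,j$ we have
$0=\ip{\alpha_k}f=\bar\alpha_k\ip{\alpha_k}g$ and $\alpha_k\ne0$. Hence
$Qg=g$, and
\begin{equation}
\|u'\|=|\ip1f|=|g_0|=|\ip ug|\le\|u\|\,\|g\| .
\end{equation}
This gives $v\le\|g\|$. It also gives
\begin{equation}
1=\|a^\dagger g\|^2=\sum_n(n+1)|g_n|^2\ge2\|g\|^2-|g_0|^2
\ge(2-\|u\|^2)\|g\|^2 .
\end{equation}
Since $\|u\|^2\le1-|\ip{\alpha_l}0|^2=1-e^{-|\alpha_l|^2}$,
Eq.~(\ref{speed}) follows.

Now take any three indices. Let $\kappa_A$ and $\kappa_B$ be the smallest
overlaps within this triple on the two sides. Write
$\kappa_A=e^{-\delta^2/2}=\cos\theta$, where $\delta>0$ is the diameter of
the three amplitudes of $A$, and suppose that $0<\theta\le1$.

Label the triple $i,j,l$ in any order. The segment from $\alpha_i$ to
$\alpha_j$ has length at most $\delta$ and stays within distance $\delta$ of
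$\alpha_l$. We integrate Eq.~(\ref{speed}) along it. If it passes through
some other $\alpha_k$, we use nearby two-segment paths that avoid these
finitely many points and pass to the limit. The result is
\begin{equation}
\big(\arccos|\ip{\beta_i}{\beta_j}|\big)^2\le
\frac{\delta^2}{1+e^{-\delta^2}}
=\frac{-2\ln\cos\theta}{1+\cos^2\theta}<\theta^2 .
\end{equation}
For the last step, note that $-2\theta^{-2}\ln\cos\theta$ has nonnegative
Taylor coefficients. It is therefore at most $-2\ln\cos1<1.24$, whereas
$1+\cos^2\theta\ge1+\cos^21>1.29$.

We have shown that $\kappa_A\ge\cos1$ implies $\kappa_B>\kappa_A$. But then
$\kappa_B\ge\cos1$, and exchanging the parties gives $\kappa_A>\kappa_B$.
This contradiction proves the following.

\begin{theorem}\label{t:one}
In a complete state built from coherent states of one mode per party, neither
party has three letters whose pairwise overlaps are all at least
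$\cos1\approx0.54$. This holds for every number of terms and all
coefficients.
\end{theorem}

With one mode per party, complete entanglement at large overlaps is thus
confined to the case $d=2$ of \cite{HS}. For $d=3$ and $d=4$ the least number
of modes in this regime is exactly two. It is attained by
Theorem~\ref{t:coh} for $d=3$, and by a tensor square for $d=4$.

At smaller overlaps single-mode solutions do occur. Consider the circular
states $\sum_jc_j\ket{\alpha\omega^j}\ket{\alpha\omega^j}$ of
\cite{Enk,Horoshko}, with $y=|\alpha|^2>0$. If such a state is complete,
Eq.~(\ref{crit}) fixes its coefficients up to a common phase. The cyclic
symmetry then forces $c_j\propto\omega^{-nj}$ for some $n$, and
Eq.~(\ref{crit2}) reduces to
\begin{equation}
f_n\big(y(\omega^j+\omega^k)\big)=0\quad(j\ne k),\qquad
f_n(t)=\sum_{\substack{m\ge0\\ m\equiv n\ ({\rm mod}\ d)}}\frac{t^m}{m!}.
\end{equation}
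The diagonal equations only fix the normalization. For $d=4$ and $n=2$ we
have $f_2(t)=(\cosh t-\cos t)/2$, and the condition is $\sin y=0$. Some
hypothesis on the overlaps is therefore necessary in Theorem~\ref{t:one}. For
$d\ge5$, the choice $j=1$, $k=-1$ gives the positive argument
$2y\cos(2\pi/d)$, at which $f_n>0$. Hence no circular state with five or more
terms is complete at any finite amplitude.

\section{PHYSICAL REALIZATION}

The states (\ref{qb}) can be prepared in principle with a $d$-level ancilla
and linear optics. Start from the coherent state $\ket{\sqrt2\,\va_0}$ and
the ancilla state $d^{-1/2}\sum_j\ket j$. Apply
$\sum_j\ket j\bra j\otimes\omega^{jL}$, which is a cross Kerr coupling whose
strength on mode $l$ is proportional to $l$. Measuring the ancilla in the
Fourier basis leaves the field in a state proportional to
\begin{equation}
\sum_j\omega^{-nj}\ket{\sqrt2\,\va_j}.
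\end{equation}
A balanced beam splitter on each mode, with vacuum at the second port, turns
this into $\ket{\Psi_{n,0}}$. The phase shift $\omega^{sL}$ on side $B$ then
gives $\ket{\Psi_{n,s}}$.

The outcome $n=d-1$ has probability
\begin{equation}
d\lambda_0\lambda_{d-1}=\frac{d\,x^{d-1}(1-x)^2}{(1-x^d)^2}.
\end{equation}
It tends to $1/d$ as $x\to1$ and vanishes as $x\to0$, so weak letters are
costly in this scheme. Vogel and Sperling \cite{VS} showed that a beam
splitter turns a superposition of $d$ coherent states into a state of Schmidt
rank $d$. The present states attain the resulting bound $E\le\log d$ for
every $d$ and every $x$.

The number of modes need not grow with $d$ if other letters are allowed. The
two-mode squeezed vacua $\sqrt{1-|z|^2}\sum_nz^n\ket{n,n}$ have the inner
products (\ref{disk}). Up to phases, so do single photons in the wave packets
$\sqrt{2\,{\rm Re}\,\zeta}\,e^{-\zeta t}$, $t>0$, with $\zeta=(1-z)/(1+z)$.
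These are the packets of spontaneous emission with arbitrary detuning and
linewidth. By Theorem~\ref{t:disk}, any $d$ distinct states of either kind
give a complete state.

\section{CONCLUSION}

The complete entanglement of the quasi Bell states extends to every
dimension, with the minimal number of terms and with overlaps arbitrarily
close to one. The families in which every finite subset has this property are
the orthogonal sums of families with the inner products (\ref{disk}).
Coherent light realizes them with $d-1$ modes per party, which is optimal for
hereditary families at large overlaps, while one mode allows only $d=2$ in
that regime. For complete states that are not hereditary, the least number of
modes at large overlaps is determined here only for $d\le4$.

\end{document}
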